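# Shallow Sequents for Heyting Arithmetic: The Complexity of Provability and Preservativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The provability logic of Peano arithmetic is PSPACE-complete. Much less is known for Heyting arithmetic HA. Its provability logic was axiomatized and shown decidable by Mojtahedi, without an elementary upper bound. The logic **iPH** of Visser and Iemhoff, the conjectured preservativity logic of HA, was not known to be decidable. We give a refutation system for **iPH** based on shallow sequents, which describe a world and its successors with one level of nesting. We use it to prove that **iPH** is decidable and EXPSPACE-complete, and that its $\Box$-fragment is coNEXPTIME-complete. By Mojtahedi's arithmetical completeness theorem, the provability logic of HA is therefore coNEXPTIME-complete.

## 1 Introduction

The provability logic of an arithmetical theory collects the modal principles that the theory proves about its own provability predicate. For Peano arithmetic this is the logic **GL**, by Solovay's theorem [15]. The provability logic $\mathbf{PL}(\mathrm{HA})$ of Heyting arithmetic is harder to describe. It contains principles that fail in **GL**, such as Leivant's $\Box(A\vee B)\to\Box(\Box A\vee B)$, and it reflects all admissible rules of intuitionistic propositional logic **IPC**.

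Visser explained these principles through a binary modality of *$\Sigma_1$-preservativity* [16, 9]. Here $A\rhd B$ says that every $\Sigma_1$-sentence which provably implies $A$ also provably implies $B$. The resulting axioms form the logic **iPH**. Iemhoff [6] proved it complete for a class of infinite Kripke frames and conjectured that it is the preservativity logic of HA. Several of its subsystems are studied in [7]. Later, Ardeshir and Mojtahedi [1] determined the $\Sigma_1$-provability logic of HA, and Mojtahedi [12] axiomatized $\mathbf{PL}(\mathrm{HA})$ and proved it decidable. His axiomatization identifies $\mathbf{PL}(\mathrm{HA})$ with the $\Box$-fragment of **iPH**.

On the classical side, many complexity questions have been answered. Like **GL**, the polymodal logic **GLP** [13] and the interpretability logics **IL** [11], **ILW** and **ILP** [10] are PSPACE-complete. On the intuitionistic side, the closest result is Jeřábek's theorem that admissibility in **IPC** is coNEXPTIME-complete [8]. It covers the formulas $\Box A\to\Box B$ with $A,B$ free of modalities. To our knowledge, no elementary upper bound was known for $\mathbf{PL}(\mathrm{HA})$, and no decision procedure for **iPH**. There are two obstacles. Visser's axioms force frames to be infinite, and Montagna's axiom requires worlds that agree on *all* boxed formulas, including those outside the formula being tested.

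We settle both questions: **iPH** is EXPSPACE-complete, and its $\Box$-fragment, hence $\mathbf{PL}(\mathrm{HA})$, is coNEXPTIME-complete. The preprint [12] is used only to transfer the upper bound from this fragment to $\mathbf{PL}(\mathrm{HA})$.

The method has parallels in Gao and Olivetti's work on the intuitionistic modal logic **FIK** [3]. Their *shallow* sequents keep the current world and one block for each successor, with nothing nested further. Certain rules enter a block and discard its surroundings, and branches are measured by cutting them into a few phases of exponential length. We adopt their terminology and block notation, although we use none of their theorems. Our blocks stand for intuitionistic successors, Montagna's axiom allows us to enter a block, and Löb's axiom bounds the number of phases. For Visser's axioms we use tight predecessors, which come from the theory of admissible rules [4, 5]. Following Jeřábek [8], we test for them on sets of subformulas.

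## 2 Syntax and semantics

This section recalls **iPH**, its relation to arithmetic, and its frames.

**Definition 1 (Formulas).** Formulas are given by
$$A::=p\mid\top\mid\bot\mid A\wedge A\mid A\vee A\mid A\to A\mid A\rhd A .$$
The connective $\rhd$ binds more weakly than $\wedge,\vee$ and more strongly than $\to$. We put $\neg A:=A\to\bot$ and $\Box A:=\top\rhd A$, and call $\Box A$ *boxed*. The language $\mathcal L_\Box$ consists of the formulas all of whose $\rhd$-subformulas are boxed.

Define $(\chi)(\bot)=\bot$, $(\chi)(\Box B)=\Box B$, $(\chi)(B\wedge C)=(\chi)(B)\wedge(\chi)(C)$, and $(\chi)(A)=\chi\to A$ in all other cases. Note that $(\chi)(A)$ always implies $\chi\to A$.

**Definition 2 (Axiom system [6]).** The logic **iPH** extends **IPC**, with modus ponens, by the rule "from $A\to B$ infer $A\rhd B$" and the following axioms.

| | |
|---|---|
| P1 | $(A\rhd B)\wedge(B\rhd C)\to A\rhd C$ |
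| P2 | $(A\rhd B)\wedge(A\rhd C)\to A\rhd B\wedge C$ |
| Dp | $A\rhd B\to A\vee C\rhd B\vee C$ |
| 4p | $A\rhd\Box A$ |
| Lp | $(\Box A\to A)\rhd A$ |
| Mp | $A\rhd B\to(\Box C\to A)\rhd(\Box C\to B)$ |
| Vp | $\big(\chi\to\bigvee_{k<j\le m}A_j\big)\rhd\bigvee_{1\le j\le m}(\chi)(A_j)$, where $\chi=\bigwedge_{1\le i\le k}(A_i\to B_i)$ |

The last three are the axioms of Löb, Montagna and Visser. We write $\mathbf{iPH}_\Box$ for the set of theorems in $\mathcal L_\Box$.

In [6], Vp is stated for $m=k+2$. The other instances follow by padding with $\bot$ and by iteration, since $(\chi)(A\vee B)$ is $\chi\to A\vee B$. The logic **iPH** contains intuitionistic Gödel–Löb logic **iGL**.

**Theorem 3.**

(a) [16, 6] *If $\rhd$ is read as $\Sigma_1$-preservativity, HA proves every arithmetical instance of every theorem of **iPH**. In particular $\mathbf{iPH}_\Box\subseteq\mathbf{PL}(\mathrm{HA})$.*

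(b) [12] *$\mathbf{PL}(\mathrm{HA})$ is axiomatized over **iGL** by the formulas $\Box A\to\Box B$ of $\mathcal L_\Box$ such that $A\rhd B$ is generated from the **iGL**-provable implications, 4p and Visser's scheme by the rule forms of P1, P2, Dp and Mp.*

Every axiom in (b) is a theorem of **iPH**. This holds whether or not Visser's scheme includes the clause for $\wedge$, since omitting the clause weakens the scheme. Hence $\mathbf{PL}(\mathrm{HA})=\mathbf{iPH}_\Box$.

The following frame conditions are essentially those of [6].

**Definition 4 (Frames and models).** Let $\le$ be a preorder and $R$ a relation on $W$. A world is *accessible* if it is in the range of $R$. Write ${\uparrow}S$ for the upward closure of $S$, and $w\approx w'$ if ${\uparrow}R[w]={\uparrow}R[w']$. A world $z$ is a *tight predecessor* of $S$ if ${\uparrow}z=\{z\}\cup{\uparrow}S$. It is *maximal* if ${\uparrow}z=\{z\}$.

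The structure is a *pre-frame* if it satisfies (f1)–(f3), and a *frame* if it also satisfies (f4).

- **(f1)** If $w\le w'Rv$, then $wRv$.
- **(f2)** If $wRvRu$, then $v\le u$. There is no infinite chain $w_0Rw_1R\cdots$.
- **(f3)** If $wRv\le u$, there is $x$ with $wRx$, $v\le x\le u$ and $x\approx u$.
- **(f4)** If $v$ is accessible, every finite $S\subseteq{\uparrow}v$ has a tight predecessor $z$ with $v\le z\approx v$.

A *model* is a frame with an upward closed valuation. Forcing is intuitionistic, and $w\Vdash A\rhd B$ iff every $v\in R[w]$ that forces $A$ forces $B$.

By (f1) forcing is hereditary. Hence $\approx$-equivalent worlds force the same boxed formulas.

**Proposition 5.** *Every theorem of **iPH** holds in every model.*

*Proof.* The rules, P1, P2 and Dp are immediate, and 4p follows from (f2).

For Lp, let an accessible $v$ force $\Box A\to A$. By (f2) its $R$-successors do so too, so by induction along $R$ they force $A$. Hence $v\Vdash A$.

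For Mp, let $w\Vdash A\rhd B$, $wRv\Vdash\Box C\to A$ and $v\le u\Vdash\Box C$. The world $x$ of (f3) forces $\Box C$, hence $A$, hence $B$. So $u\Vdash B$.

For Vp, let $v$ be accessible and force no $(\chi)(A_j)$. Then each $A_j$ has a conjunct $A'_j$ which is $\bot$, or is a boxed formula false at $v$, or fails at some $s_j\ge v$ forcing $\chi$. Apply (f4) to the set of these $s_j$. The resulting $z$ forces no $A_j$, and all other worlds above $z$ force $\chi$. So $z\Vdash\chi$, and $v$ does not force $\chi\to\bigvee_{j>k}A_j$. ∎

Condition (f4) can be obtained by adding worlds freely.

**Lemma 6 (Completion).** *Let $W_0$ be a pre-frame. For each accessible $v$ and finite $S\subseteq{\uparrow}v$, let $h(v,S)$ be a lower bound of $S$ with $v\le h(v,S)\approx v$. Then there are a frame $W=\bigcup_iW_i$, inducing the given order on $W_0$, and a monotone retraction $\rho:W\to W_0$ such that:*

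1. *$R[w]=R[\rho w]\subseteq W_0$ for all $w$;*
2. *each $z\in W_{i+1}\setminus W_i$ is a tight predecessor of a finite $S\subseteq W_i$, and $\rho z=h(v,\rho[S])$ for some accessible lower bound $v$ of $S$;*
3. *inaccessible maximal worlds of $W_0$ stay maximal.*

*If every accessible $v$ has an inaccessible maximal $z\in W_0$ with $v\le z\approx v$, then all sets $S$ in item 2 can be taken nonempty.*

*Proof.* To form $W_{i+1}$, add a world $z$ for each accessible $v$ and each finite $S\subseteq W_i\cap{\uparrow}v$. In the situation of the last sentence, omit $S=\emptyset$. Add the edges $v\le z$ and $z\le s$ for $s\in S$, and close under reflexivity and transitivity. Put $\rho z=h(v,\rho[S])$ and $R[z]=R[\rho z]$.

Since $v\le s$ held already, the order on $W_i$ is unchanged. The map $\rho$ respects the new edges. Among the old worlds, only accessible ones receive new outgoing edges, and these all lie in $W_0$. This gives items 2 and 3.

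We have $w\approx w'$ iff $\rho w\approx\rho w'$ in $W_0$. Conditions (f1), (f2) and (f4) follow. For (f3), let $wRv\le u$, where $u$ was added for a pair $(v',S)$. At that stage the only edge into $u$ came from $v'$, so $v\le v'\le u$ and $v'\approx u$. Now apply (f3) in $W_0$ to $\rho w\,R\,v\le v'$. ∎

## 3 Shallow refutations for iPH

We now define the finite objects that certify unprovability. Fix a formula $F$. Let $\Phi$ consist of $\top$, $\bot$ and the subformulas of $F$, and let $n=|\Phi|$.

**Definition 7 (Types).** A *type* is a set $t\subseteq\Phi$ that contains $\top$, omits $\bot$, is closed under modus ponens, and obeys the truth tables for the conjunctions and disjunctions in $\Phi$. Its set of $\rhd$-formulas is denoted $t^\rhd$.

A set $T$ of types is *witnessed* if, for each $t\in T$ and $A\to B\in\Phi\setminus t$, some $t'\supseteq t$ in $T$ contains $A$ and omits $B$.

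A type $t$ is *tight for* a set $S$ of types if $t\subseteq\bigcap S$, and each $A\to B\in\bigcap S\setminus t$ has $A\in t$ and $B\notin t$. Here $\bigcap\emptyset=\Phi$.

**Definition 8 (Sequents).** A *shallow sequent* has the form
$$\Theta\,;\ g,[t_1],\dots,[t_k],$$
where $\Theta\subseteq\Phi$ is a set of $\rhd$-formulas, $g$ is a type, and $T=\{t_1,\dots,t_k\}$ is a set of types called *blocks*. A subset $L\subseteq T$ of the blocks is marked as *local*. The sequent is *saturated* if:

- **(s1)** $g\in L$, every block includes $g$, and $T$ is witnessed;
- **(s2)** for every $S\subseteq T$, some local block is tight for $S$;
- **(s3)** if $A\rhd B\in\Theta$ and $A\in g$, then $B\in g$.

A *demand* of a type $t$ is a formula $C\rhd D\in\Phi\setminus t$. The sequent *meets* this demand if $t^\rhd\subseteq\Theta$, $C\in g$ and $D\notin g$.

Informally, $g$ describes an accessible world and the blocks describe the worlds above it. Local blocks describe those with the same boxed formulas. The set $\Theta$ lists the $\rhd$-formulas that the world is committed to respect.

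**Definition 9 (Refutations).** A *refutation* of $F$ consists of a witnessed set $T_0$ of types, one of which omits $F$, and a finite poset $X$. Each $x\in X$ carries a saturated sequent $(\Theta_x,g_x,T_x,L_x)$ and an upward closed set $U(x)\subseteq X$. We require:

- **(r1)** If $x\le y$, then $T_y\subseteq T_x$ and $U(y)\subseteq U(x)$. If $y\in U(x)$, then $x<y$.
- **(r2)** Each $t\in T_x$ belongs to $L_y$ for some $y\ge x$.
- **(r3)** If $x\le y$, there is $x'$ with $x\le x'\le y$, $\Theta_x\subseteq\Theta_{x'}$ and $U(x')=U(y)$.
- **(r4)** If $t\in L_x$ and $y\in U(x)$, there is $y'\le y$ in $U(x)$ with $t^\rhd\subseteq\Theta_{y'}$.
- **(r5)** Each demand of a type in $T_0$ is met in $X$. Each demand of a type in $L_x$ is met in $U(x)$.

**Example 10.** The formalized Markov rule $\Box\neg\neg\Box p\to\Box\Box p$ has no refutation. In a refutation, (r5) and (s3) would give a sequent with $\neg\neg\Box p\in g$ and $\Box p\notin g$. By (r4), (r5) and (s3), no local block contains $\Box p$. A local block that is tight for $\emptyset$ then contains both $\neg\Box p$ and $\neg\neg\Box p$, which is impossible.

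**Theorem 11 (Soundness).** *If $F$ has a refutation, then $\mathbf{iPH}\nvdash F$.*

*Proof.* Let $W_0$ be the disjoint union of $T_0$, ordered by inclusion, and $\{(x,t):x\in X,\ t\in L_x\}$, ordered componentwise. Put
$$R[t]=\{(y,g_y):y\in X,\ t^\rhd\subseteq\Theta_y\},\qquad R[(x,t)]=\{(y,g_y):y\in U(x),\ t^\rhd\subseteq\Theta_y\}.$$
By (r1) and (s1), $x\le y$ implies $(x,g_x)\le(y,t)$ for all $t\in L_y$. Conditions (f1) and (f2) now follow from (r1). By (r4),
$${\uparrow}R[(x,t)]=\{(y,t'):y\in U(x),\ t'\in L_y\}.$$
So $(x,t)\approx(x',t')$ whenever $U(x)=U(x')$.

For (f3), let $wR(x,g_x)\le(y,t)$, and take $x'$ from (r3). Then $(x',g_{x'})$ lies between these two pairs and is equivalent to $(y,t)$. It belongs to $R[w]$, because $\Theta_x\subseteq\Theta_{x'}$ and the sets $U(\cdot)$ are upward closed. Thus $W_0$ is a pre-frame.

Let $v=(x,g_x)$ and $S\subseteq{\uparrow}v$. The types occurring in $S$ lie in $T_x$, so by (s2) some $t\in L_x$ is tight for them. Put $h(v,S)=(x,t)$ and apply Lemma 6. Let $\tau(w)$ be the type of $\rho w$. The map $\tau$ is monotone, and we make $p$ true at $w$ iff $p\in\tau(w)$.

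If $A\to B\in\Phi\setminus\tau(w)$, then some $w'\ge w$ has $A\in\tau(w')$ and $B\notin\tau(w')$. For $w\in T_0$ this holds because $T_0$ is witnessed, and for pairs it follows from (s1) and (r2). For a new world it follows by induction on the stage. Indeed, by tightness either $w$ itself is a witness, or $A\to B$ is omitted by an earlier world above $w$.

An induction on $A\in\Phi$ now shows that $w\Vdash A$ iff $A\in\tau(w)$. The case of $\to$ uses the previous paragraph, and the case of $\rhd$ uses (s3) and (r5). So $F$ fails in a model, and Proposition 5 applies. ∎

## 4 Completeness

In this section we construct refutations of unprovable formulas and bound their size. We treat $\mathcal L_\Box$ first and then the full language.

A *theory* is a set of formulas that includes **iPH** and is closed under modus ponens. It is *prime* if it omits $\bot$ and has the disjunction property. Below, $w,x,u,e$ range over prime theories.

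A theory $\Gamma$ is *$w$-closed* if $A\in\Gamma$ and $A\rhd B\in w$ imply $B\in\Gamma$. Write $wRx$ if $x$ is $w$-closed, and call $x$ *accessible* if this holds for some $w$. Let $u^\Box$ be the set of boxed formulas in $u$. Write $u\sim u'$ if $u^\Box=u'^\Box$, and $w\prec u$ if $A\in u$ whenever $\Box A\in w$. Clearly $wRx$ implies $w\prec x$. By 4p,
$$\text{if $x$ is accessible and $x\prec u$, then $x\subseteq u$.}\tag{1}$$

The next lemma adapts canonical model arguments from [5, 6]. The derivation in part (a) is also known [7, 9].

**Lemma 12.**

(a) *If $C\rhd D\notin w$, there is $e$ with $wRe$, $C\in e$, $\Box D\in e$ and $D\notin e$.*

(b) *If a theory $\Gamma$ is included in $u$, there is $x$ with $\Gamma\subseteq x\subseteq u$ and $x\sim u$ such that $wRx$ for every $w$ for which $\Gamma$ is $w$-closed.*

(c) *If $w\prec u$, there is $x\subseteq u$ with $x\sim u$ such that $w'Rx$ for all $w'\sim w$.*

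(d) *Let $x$ be accessible, let $u_1,\dots,u_k\supseteq x$, and let $I=\bigcap_iu_i$ (all formulas if $k=0$). There is $u\sim x$ with $x\subseteq u\subseteq I$ that contains every $A\to B\in I$ with $A\notin u$.*

*Proof.* By P1, P2, Dp and the rule for $\rhd$, the relation $A\rhd B\in w$ preorders the formulas as a bounded distributive lattice. The prime filter theorem gives:

$(*)$ If $w$ contains no formula $\bigwedge\Gamma_0\rhd\bigvee\Delta_0$ with $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$ finite, then some $x\in R[w]$ includes $\Gamma$ and is disjoint from $\Delta$.

(a) Suppose $C\wedge\Box D\rhd D\in w$. By Mp, $w$ contains $(\Box D\to C\wedge\Box D)\rhd(\Box D\to D)$. The left side follows from $C$, so Lp and P1 give $C\rhd D\in w$, a contradiction. Now apply $(*)$.

(b) The intersection of a chain of prime theories is prime. So there is a minimal prime $x$ with $\Gamma\cup u^\Box\subseteq x\subseteq u$. Let $\Gamma$ be $w$-closed.

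Suppose $A\wedge\Box C\rhd B\in w$, with $A\in\Gamma$ and $\Box C\in u$. By Mp and $w$-closure, $\Box C\to B\in\Gamma$, so $B\in x$. Since $\Box$ commutes with conjunctions and $x$ is prime, $(*)$ applies to $\Gamma\cup u^\Box$ and the complement of $x$. It gives $x'\in R[w]$ with $\Gamma\cup u^\Box\subseteq x'\subseteq x$. By minimality, $x'=x$.

(c) Apply (b) to $\{A:\Box A\in w\}$. By P1, this theory is $w'$-closed for all $w'\sim w$.

(d) Call $E$ *excluded* if $E=\bot$, or $E\notin I$, or $E$ is boxed and not in $x$. Let $\Xi=\{E\to B: E\text{ excluded},\ B\in I\}$, so that $\Xi\subseteq I$.

Suppose that $x\cup\Xi$ derives a disjunction of excluded formulas. Since $x$ is accessible and prime, Vp gives $(\chi)(E)\in x$ for an excluded $E$ and a conjunction $\chi$ of members of $\Xi$. This is impossible if $E$ is $\bot$ or a boxed formula outside $x$. It is also impossible if $E\notin I$, because $\chi$ and $\chi\to E$ would both lie in $I$.

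So let $u\supseteq x\cup\Xi$ be maximal among the theories containing no disjunction of excluded formulas. Then $u$ is prime, $u\subseteq I$ and $u\sim x$. Let $A\to B\in I$ and $A\notin u$. By maximality, $A\to\bigvee_jE_j\in u$ for some excluded $E_j$. Each $E_j\to(A\to B)$ is in $\Xi$, so $A\to B\in u$. ∎

The *type of* $u$ is $u\cap\Phi$. An accessible $x$ determines a sequent $S(x)$, with $g=x\cap\Phi$ and
$$T(x)=\{u\cap\Phi:u\supseteq x\},\quad L(x)=\{u\cap\Phi:u\supseteq x,\ u\sim x\},\quad\Theta(x)=\bigcup_{wRx}(w\cap\Phi)^\rhd .$$
This sequent is saturated: (s1) is the usual prime extension lemma, (s2) is Lemma 12(d), and (s3) holds by the definition of $R$.

In both constructions below, $T_0$ is the set of types of all prime theories. It is witnessed, and one of its members omits $F$ if $F$ is unprovable.

**Theorem 13 (Completeness for $\mathcal L_\Box$).** *If $F\in\mathcal L_\Box$ is unprovable, it has a refutation with $|X|\le2^{O(n^2)}$.*

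*Proof.* We select accessible theories. For each demand of each $t\in T_0$, apply Lemma 12(a) to a theory of type $t$ and select the result. Each selected $x$, of type $g$, leads to two kinds of further selections.

1. For each $t\in T(x)$ with $t^\rhd\ne g^\rhd$, take $u\supseteq x$ of type $t$. Select the theory $x'$ given by Lemma 12(b) for $x\subseteq u$. It is accessible, and $t\in T(x')\subseteq T(x)$. Also $(x'\cap\Phi)^\rhd=t^\rhd$, since all $\rhd$-formulas in $\Phi$ are boxed.
2. For each $\Box D\in\Phi\setminus g$, select $e$ with $xRe$, $\Box D\in e$ and $D\notin e$. By (1), $T(e)\subseteq T(x)$.

In both cases the set of boxed formulas of $\Phi$ in the theory grows strictly. The selection therefore has depth at most $n$, at most $n2^n$ roots, and branching at most $2^n+n$.

Let $X$ be the family of the sets $T(x)$ for selected $x$, ordered by reverse inclusion. For $T\in X$ with least element $g_T$, take $T$ as the set of blocks and put
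$$L_T=\{t\in T:t^\rhd=g_T^\rhd\},\qquad\Theta_T=\{\Box A\in\Phi:A\in g_T\},$$
$$U(T)=\{T'\in X:T'\subseteq T,\ g_T^\rhd\subseteq\Theta_{T'},\ g_T^\rhd\ne g_{T'}^\rhd\}.$$
These sequents are saturated, because $L(x)\subseteq L_{T(x)}$. Both $g_T$ and $\Theta_T$ grow along the order of $X$. It follows that $U(T)$ is upward closed, that (r1) holds, and that (r3) holds with $x'=y$. Condition (r4) holds with $y'=y$. Selection 1 gives (r2). The roots and selection 2 give (r5). ∎

In the full language, $\Theta$ need not grow along the order. To obtain (r3) we must keep copies of the sequents below the current one. We do this with a calculus of two rules.

**Definition 14 (Layers and derivations).** A *layer* is a finite poset with a greatest point, in which every other point has exactly one upper cover. Its points carry saturated sequents, with $T_q\subseteq T_p$ whenever $p\le q$. A type is *local in* a layer if it is local at one of its points. A *copy* of a layer is an isomorphic layer, via $q\mapsto q'$, such that $T_{q'}\subseteq T_q$ and $\Theta_q\subseteq\Theta_{q'}$.

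A *derivation* for $F$ consists of a witnessed set $T_0$, with a member omitting $F$, and a finite forest of layers. For each demand of a type in $T_0$ there is a one-point root meeting it. A layer $P_k$, reached along the branch $P_0,\dots,P_k$, has the following children.

- **(block)** For each $p\in P_k$ and $t\in T_p\setminus L_p$, a copy of $\{q\in P_k:q\le p\}$ with $t\in L_{p'}$.
- **($\rhd$)** For each demand of a type local in $P_k$, a layer made of a chain $c_0<\dots<c_{k+1}$ and, directly below each $c_j$ with $j\le k$, a copy of $P_j$. The point $c_{k+1}$ meets the demand, and $t^\rhd\subseteq\Theta_{c_j}$ for every $t$ local in $P_j$.

**Lemma 15.** *Every derivation for $F$ yields a refutation of $F$.*

*Proof.* Let $X$ be the disjoint union of the layers. Generate its order from the orders of the layers and the edges $q<q'$ from points to their copies. These edges lead to proper descendant layers, so $X$ is a poset and each layer keeps its own order. For $x$ in a layer $P$, let $U(x)$ be the upward closure of all points $c_j$ created by ($\rhd$) with $P_j=P$.

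(r1) The sets $T_x$ decrease along all generating edges. If $x\le y$, the layer of $x$ equals the layer of $y$ or is an ancestor of it. Since $c_j\le c_{j'}$ for $j\le j'$, we get $U(y)\subseteq U(x)$. For $x\in P_j$ we have $x<x'<c_j$, where $x'$ is the copy of $x$ below $c_j$.

(r3) We find $x'$ in the layer of $y$, by induction on a path from $x$ to $y$. A step inside a layer keeps the previous $x'$. For a step $q<q'$, the previous $x'\le q$ is copied together with $q$, and we take its copy.

Condition (r2) is given by (block), (r4) by the points $c_j$, and (r5) by the roots and the points $c_{k+1}$. ∎

**Theorem 16 (Completeness).** *If $F$ is unprovable, it has a derivation in which each branch has at most $d=2^{n(n+2)}$ layers and each layer has at most $(3d)^n$ points.*

*Proof.* We attach to each point $p$ an accessible theory $\hat p$ and give $p$ the sequent $S(\hat p)$. Within a layer, the theories will increase upwards and be $\sim$-equivalent. Their common set of boxed formulas will increase weakly along each branch.

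*Copying.* Suppose the top theory of a layer is included in $u$. Apply Lemma 12(b) from the top downwards. For the top point $p$ use $\hat p\subseteq u$, and for a point $q$ with upper cover $p$ use $\hat q\subseteq\hat p'$. The result is a copy, which we call the *copy inside $u$*. It satisfies $\hat q\subseteq\hat q'\subseteq u$ and $\hat q'\sim u$, and $wR\hat q$ implies $wR\hat q'$.

*Roots.* These are given by Lemma 12(a).

*Rule (block).* Choose $u\supseteq\hat p$ of type $t$ with $u^\Box$ maximal. Such a $u$ exists by Zorn's lemma, because the condition $\hat p\cup t\cup\sigma\nvdash\bigvee(\Phi\setminus t)$ on sets $\sigma$ of boxed formulas has finite character. Copy $\{q:q\le p\}$ inside $u$. Then $t\in L(\hat p')$.

*Rule ($\rhd$).* Let $w_j$ be the top theory of $P_j$. The demand $C\rhd D$ belongs to the type of some $w\sim w_k$. Let $\hat c_{k+1}$ be given by Lemma 12(a), so that $w_k\prec\hat c_{k+1}$.

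For $j=k,\dots,0$ in turn, apply Lemma 12(c) to $w_j\prec\hat c_{j+1}$. This gives $\hat c_j\subseteq\hat c_{j+1}$ with $\hat c_j\sim\hat c_{j+1}$ and $w'R\hat c_j$ for all $w'\sim w_j$. The requirement on $\Theta_{c_j}$ follows. The next application is possible because $w_{j-1}^\Box\subseteq w_j^\Box$. By (1) we have $w_j\subseteq\hat c_j$, so we can copy $P_j$ inside $\hat c_j$.

*Number of phases.* Cut a branch into *phases*, each starting at the root or at a ($\rhd$)-child. If a phase starts with the demand $C\rhd D$, all theories from that point on contain $\Box D$. Since $\Box D$ implies $C\rhd D$, no later local type has this demand. So there are at most $n$ phases.

*Length of a phase.* A layer at depth $k$ has height at most $2k+1$, counting the points of a longest chain. Indeed, (block) does not increase height, and a ($\rhd$)-child of $P_k$ has height at most $\max_{j\le k}\big((2j+1)+(k-j+2)\big)=2k+3$.

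Let $N(x)$ be the set of types of those $u\supseteq x$ with $u\not\sim x$. If $x\subseteq x'$, then $N(x')\subseteq N(x)$. In an application of (block) we have $t\in N(\hat p)$, whereas $t\notin N(\hat p')$ by the maximality of $u^\Box$.

Every point chosen by (block) during a phase is an iterated copy of a point in the first layer of that phase. These originals form a weakly descending sequence. Each occurs at most $2^n$ times, since its set $N$ shrinks every time. So a phase starting at depth $k$ has at most $2^n(2k+1)$ applications of (block).

The depth $k'$ just after this phase therefore satisfies $k'+1\le2^{n+2}(k+1)$. Hence a branch has at most $d$ layers. As branching is finite, the forest is finite.

*Size of layers.* Rule (block) does not increase size. If all earlier layers have at most $s$ points, a ($\rhd$)-child has at most $d(s+1)+1\le3ds$ points. This happens fewer than $n$ times on a branch. ∎

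## 5 Refutation search and complexity

We now turn the size bounds into algorithms and prove matching lower bounds.

**Theorem 17.** *$\mathbf{iPH}_\Box$ is coNEXPTIME-complete. By Theorem 3, so is the provability logic of Heyting arithmetic.*

*Proof.* By Theorems 11 and 13, a formula $F\in\mathcal L_\Box$ is unprovable iff it has a refutation of size $2^{O(n^2)}$. We guess one and check it. Only (s2) needs comment. Tightness for $S$ depends only on $\bigcap S$, which is the intersection of at most $n$ members of $S$. So it suffices to test sets with $|S|\le n$, and the whole check takes time $2^{O(n^2)}$.

The lower bound combines known results. For modality-free $A,B$, we claim that the rule $A/B$ is admissible in **IPC** iff $\mathbf{iPH}\vdash\Box A\to\Box B$. Admissibility is coNEXPTIME-hard [8], so the claim suffices.

By [5], every admissible rule is derivable in **IPC** from Visser's rules
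$$(\chi\to A_{k+1}\vee A_{k+2})\vee C\ \Big/\ \bigvee_{j\le k+2}(\chi\to A_j)\vee C,$$
with $\chi$ as in Vp. The set $\{B:\mathbf{iPH}\vdash A\rhd B\}$ is a theory containing $A$, and it is closed under these rules by Vp and Dp. So admissibility gives $\vdash A\rhd B$, and hence $\vdash\Box A\to\Box B$.

Conversely, let $\vdash\Box A\to\Box B$, and let $\sigma$ be a substitution with $\mathbf{IPC}\vdash\sigma A$. Then $\vdash\Box\sigma B$. By Theorem 3(a) and the soundness of HA, all arithmetical instances of $\sigma B$ are provable in HA. De Jongh's theorem (see [14]) says that such a formula is a theorem of **IPC**. ∎

**Proposition 18.** *The logic **iPH** is decidable in EXPSPACE.*

*Proof.* By Theorem 11, Lemma 15 and Theorem 16, $F$ is unprovable iff it has a derivation within the bounds of Theorem 16. The conditions on a child refer only to its own branch. So we can guess $T_0$ and then guess the forest depth first, storing one branch and the current rule instance at each of its layers. This takes space $2^{O(n^3)}$. Savitch's theorem gives a deterministic procedure. ∎

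For the lower bound we use a game of exponential length.

**Definition 19 (Letter game).** An instance consists of unary numbers $k>r\ge1$ and a Boolean formula $\theta$ in $2k$ variables. A *letter* is a string in $\{0,1\}^k$. Its bits $0,\dots,r-1$, most significant first, give its *time*.

In round $i=0,\dots,2^r-1$, Adam chooses a bit. Eve then chooses a letter $\lambda_i$ of time $i$ whose bit $r$ is Adam's choice. Eve wins if $\theta(\lambda_i,\lambda_j)$ holds for all $i\le j$.

**Lemma 20.** *Deciding whether Eve has a winning strategy is EXPSPACE-hard.*

*Proof.* EXPSPACE equals alternating exponential time [2]. Take an alternating one-tape machine with two moves in each configuration, in which halting configurations repeat. Choose an even $r$, polynomial in the input length, such that the machine halts in fewer than $N=2^{r/2}$ steps and stays within $N$ cells.

Round $iN+j$ describes cell $j$ of configuration $i$. The free bits of its letter hold a state, a move, and the contents of cells $j-1,j,j+1$, including the head mark. The formula $\theta$ says:

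- configuration $0$ is initial, and cells outside the tape hold an end marker;
- letters of one configuration agree on the state, the move and overlapping cells;
- if $j=0$ and the state is universal, the move is Adam's bit;
- letter $(i,j)$ correctly determines cell $j$ of configuration $i+1$, and also its state if the head is at $j$;
- the last state is accepting.

Each condition concerns at most two letters and has polynomial size. Eve's only effective choices are the existential moves, so she wins iff the machine accepts. ∎

Put $\Diamond A:=\neg\Box\neg A$ and $A\leadsto B:=\neg B\rhd\neg A$. The latter is the contraposition that relates preservativity to conservativity [9]. Write $p^1=p$ and $p^0=\neg p$.

We use variables $q_{l,i}$ ($l<r$, $i$ modulo 4), $s_i$ ($i$ modulo 2), $p_0,\dots,p_{k-1}$, $d_0,\dots,d_{4k}$, and $m_{j,b}$ ($j<4k$, $b\in\{0,1\}$). Put $M_{j,b}=\Box\neg m_{j,b}$. Let $\iota(0),\dots,\iota(4k-1)$ be the sequence $0,\dots,k-1,k-1,\dots,0$ written twice. Let $\bar\mu$ denote the reversal of $\mu$. Let $\xi$ be a Boolean formula of polynomial size which says of $\beta\in\{0,1\}^{4k}$:

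> if $\beta=\mu\bar\mu\nu\bar\nu$ for letters $\mu,\nu$, then $\theta(\nu,\mu)$ holds and the time of $\nu$ is at most the time of $\mu$.

Let $\Psi$ be the conjunction of all instances of the following formulas.
$$\begin{aligned}
&\text{(A1)}&q_{l,i}&\to\Diamond q_{l+1,0}\wedge(q_{l+1,2i}\leadsto q_{l+1,2i+1})\wedge(q_{l+1,2i+1}\leadsto q_{l+1,2i+2})\quad(l<r-1)\\
&\text{(A2)}&q_{r-1,i}&\to\Diamond(s_0\wedge p_r^b)\wedge\big(s_i\leadsto(s_{i+1}\wedge p_r^b)\big)\\
&\text{(A3)}&s_i&\to p_{r-1}^{\,i}\wedge\Diamond d_0\\
&\text{(A4)}&s_i\wedge p_{\iota(j)}^b&\to\big(d_j\leadsto(d_{j+1}\wedge M_{j,b})\big)\\
&\text{(A5)}&d_{4k}&\to\textstyle\bigwedge_j\neg(M_{j,0}\wedge M_{j,1})\wedge\xi(M_{0,1},\dots,M_{4k-1,1})
\end{aligned}$$
Formula (A1) roughly doubles the length of a chain, (A2) plays the game along the longest chain, and (A3)–(A5) compare two letters of the play. The formula $G=q_{0,0}\wedge\Psi\wedge\Box\neg\neg\Psi$ is computable in polynomial time.

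**Lemma 21.** *If $\mathbf{iPH}\nvdash\neg G$, then Eve has a winning strategy.*

*Proof.* We use only maximal consistent theories, which treat the Boolean connectives classically. Take one, $w$, containing $G$. By 4p the relation $\prec$ is transitive, so every theory reached from $w$ along $\prec$ contains $\Psi$. Write $u\preceq v$ for $u^\Box\subseteq v^\Box$. Then $u\preceq v\prec y$ implies $u\prec y$.

If $\Diamond B\in u$, Lemma 12(a) yields $y\ni B$ with $u\prec y$. Moreover,
$$\text{if }A\leadsto B\in u,\ u\prec y\text{ and }A\in y,\text{ then some }y'\succeq y\text{ has }u\prec y'\text{ and }B\in y'.\tag{2}$$
To see this, take $x\subseteq y$ with $x\sim y$ and $uRx$, by Lemma 12(c). Then $\neg A\notin x$, so $\neg B\notin x$. Extend $x\cup\{B\}$ to a maximal theory $y'$.

We claim that for each $l<r$ there is a chain $u_0\preceq\dots\preceq u_\ell$ with $\ell=2^{l+1}-2$ and $q_{l,i}\in u_i$. For $l=0$ take $w$. Given the chain for $l$, use (A1) to choose $v_0\ni q_{l+1,0}$ with $u_\ell\prec v_0$. For $i=0,\dots,\ell$ we have $u_{\ell-i}\prec v_{2i}$ and $2(\ell-i)\equiv2i\pmod 4$. Two applications of (2) at $u_{\ell-i}$ then give $v_{2i+1}$ and $v_{2i+2}$. This proves the claim.

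Fix the chain for $l=r-1$, so that $\ell=2^r-2$. By (A2), Eve can choose theories $v_0\preceq\dots\preceq v_{\ell+1}$ round by round, where $v_i$ contains $s_i$ and $p_r^b$ for Adam's current bit $b$. She gets $v_0$ from $u_\ell$, and $v_{i+1}$ by (2) at $u_{\ell-i}$. In round $i$ she plays the letter $\lambda_i$ spelled by $p_0,\dots,p_{k-1}$ in $v_i$.

Let $i\le j$. By (A3), some $y\ni d_0$ has $v_j\prec y$. Apply (A4) and (2) $2k$ times at $v_j$, and then $2k$ times at $v_i$. Boxed formulas persist along $\preceq$. So the last theory contains $d_{4k}$ and all $M_{h,\beta_h}$, where $\beta=\lambda_j\bar\lambda_j\lambda_i\bar\lambda_i$. By (A5), $\xi(\beta)$ holds.

Thus $\theta(\lambda_i,\lambda_j)$ holds, and the times increase weakly. By (A3) their parities alternate, so they increase strictly. There are $2^r$ of them, so $\lambda_i$ has time $i$. Hence the strategy is legal and winning. ∎

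**Lemma 22.** *If Eve has a winning strategy, then $\mathbf{iPH}\nvdash\neg G$.*

*Proof.* For a nonempty sequence $\alpha$ of Adam's bits, let $\lambda(\alpha)$ be Eve's reply in round $|\alpha|-1$.

*A tree.* We build a labelled tree with ancestor order $\sqsubseteq$ and root labelled $(0,0)$. Every other node $v$ has a proper ancestor called its *anchor*. Write $u\prec v$ if $u\sqsubseteq\mathrm{anchor}(v)$.

A node $v$ has the children listed below. In the last three rows, it has them for every $u\prec v$ with the stated label. Congruences are modulo 2.

| Label of $v$ | Anchor of the children | Labels of the children |
|---|---|---|
| $(l,i)$ with $l<r-1$ | $v$ | $(l+1,0)$ |
| $(r-1,i)$ | $v$ | $\langle0\rangle$, $\langle1\rangle$ |
| $\langle\alpha\rangle$ | $v$ | $[\varepsilon]$ |
| $[\beta]$ with $\lvert\beta\rvert=4k$ | $v$ | $m_{j,1-\beta_j}$ for $j<4k$ |
| $(l+1,i)$ | $u$ labelled $(l,i')$ with $i'\equiv\lfloor i/2\rfloor$ | $(l+1,i+1)$ |
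| $\langle\alpha\rangle$ | $u$ labelled $(r-1,i')$ with $i'\equiv\lvert\alpha\rvert-1$ | $\langle\alpha0\rangle$, $\langle\alpha1\rangle$ |
| $[\beta]$ with $\lvert\beta\rvert=j<4k$ | $u$ labelled $\langle\alpha\rangle$ | $[\beta b]$, where $b$ is bit $\iota(j)$ of $\lambda(\alpha)$ |

In the last three rows, anchors move weakly towards the root. On one branch, the anchors of $(l+1,1),(l+1,3),\dots$ alternate in parity, so they are distinct. Hence a branch with $N$ nodes $(l,\cdot)$ has at most $2N+1$ nodes $(l+1,\cdot)$. It therefore has at most $2^r-1$ nodes $(r-1,\cdot)$. In the same way, the nodes $\langle\alpha\rangle$ after the first have distinct anchors, so $|\alpha|\le2^r$. Thus $\lambda(\alpha)$ is always defined and the tree is finite.

*A model.* Let $W_0$ consist of the nodes and of the pairs $(u,v)$ with $u\prec v$. Nodes are maximal, and
$$(u,v)\le(u',v')\iff u\sqsubseteq u',\ v\sqsubseteq v',\qquad(u,v)\le v'\iff u\prec v',\ v\sqsubseteq v',$$
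$$R[v]=\{(v,y):v\prec y\},\qquad R[(u,v)]=\{(v',y):v\sqsubseteq v'\prec y\}.$$
Conditions (f1) and (f2) are immediate, and $(u,v)\approx v$. For (f3), let $wR(u,v)$, with $(u,v)$ below $v'$ or below $(u',v')$. The pair $(u,v')$ is the required world, because membership in $R[w]$ depends only on the first coordinate.

Apply Lemma 6 with $h(x,S)=x$. Since $(u,v)\le v\approx(u,v)$, only nonempty sets $S$ are needed. So the nodes stay maximal and every world lies below a node.

Variables are true only at nodes. A node $(l,i)$ satisfies $q_{l,i}$. A node $\langle\alpha\rangle$ satisfies $s_{|\alpha|-1}$ and the variables $p_h$ spelling $\lambda(\alpha)$. A node $[\beta]$ satisfies $d_{|\beta|}$, and a node $m_{j,b}$ satisfies $m_{j,b}$.

Nodes evaluate Boolean connectives classically, and a world forces $\neg A$ iff no node above it forces $A$. So for a node $u$:

- $u\Vdash\Box\neg A$ iff no node $y$ with $u\prec y$ forces $A$;
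- $u\Vdash A\leadsto B$ iff each node $y\Vdash A$ with $u\prec y$ has some $y'\sqsupseteq y$ with $u\prec y'$ and $y'\Vdash B$.

*Checking $\Psi$.* The table supplies the witnesses for (A1)–(A4) at every node. For (A4), note that a node $[\beta b]$ with $|\beta|=j$ has no descendant $m_{j,b}$, so it forces $M_{j,b}$.

For (A5), a node $[\beta]$ with $|\beta|=4k$ forces $M_{j,b}$ iff $b=\beta_j$. So we must show $\xi(\beta)$. The bit $\beta_j$ is bit $\iota(j)$ of a letter $y_j$, read at an anchor. These letters belong to one play following Eve's strategy. The anchors move towards the root, so $y_0\ge\dots\ge y_{4k-1}$ lexicographically.

Suppose $\beta=\mu\bar\mu\nu\bar\nu$. For $i<k$, both $y_i$ and $y_{2k-1-i}$ have $\mu_i$ as bit $i$. Strings with a given prefix form a lexicographic interval. By induction on $i$, all of $y_i,\dots,y_{2k-1-i}$ therefore begin with $\mu_0\cdots\mu_i$. Hence $\mu=y_k$, and likewise $\nu=y_{3k}$. So $\nu$ occurs no later than $\mu$ in a play won by Eve, and $\xi(\beta)$ holds.

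Thus every node forces $\Psi$, and the root forces $G$. Proposition 5 completes the proof. ∎

Since EXPSPACE is closed under complement, Proposition 18 and Lemmas 20–22 give our last result.

**Theorem 23.** *The logic **iPH** is decidable and EXPSPACE-complete.*

## 6 Conclusion

Although the frames of **iPH** are infinite, shallow sequents give finite certificates of unprovability. For the $\Box$-fragment, exponentially many sequents suffice, and the provability logic of HA is coNEXPTIME-complete. Nesting the provability operator therefore adds nothing to the complexity of admissibility in **IPC**. With the binary modality, commitments must be carried along branches of exponential length, and the logic becomes EXPSPACE-complete.

We have not settled Iemhoff's conjecture that **iPH** is the full preservativity logic of HA. Refutations may be of use there, since a Solovay-style construction starts from a finite description of a countermodel.
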